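\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\KZ}{KZ}
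\begin{document}
\title[Representations of Hecke algebras of orbifolds]{Classification of Representations of Hecke Algebras of Orbifolds via Harmonic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In \cite{Eti17} Etingof shows that the monodromy of modules over the sheaf of Cherednik algebras on an orbifold $X/G$ factors through a Hecke algebra, which deforms the group algebra of the orbifold fundamental group $\Gamma$. In this note we classify the finite-dimensional irreducible modules of this Hecke algebra for every smooth projective $X$, every finite $G$ and all parameters which generate a torsion free subgroup of $\bb C^{\times}$. They correspond to the stable representations of $\Gamma$ which attain equality in a Bogomolov inequality.\\
The parameters are complex numbers, and no assumption on $\pi_2(X)$ is made. As consequences we classify the simple $\OO$-coherent modules over the sheaf of Cherednik algebras at non-resonant parameters and prove a Tits deformation theorem for projective orbifolds with finite fundamental group.
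\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
In this paper we determine the finite-dimensional irreducible modules over the Hecke algebra $\He_q$ of a projective global quotient orbifold $X/G$ away from roots of unity. These algebras include the double affine Hecke algebras, their analogues for complex crystallographic groups \cite{Eti17, EM08}, and the algebras attached to star-shaped graphs in \cite{EGO06}. At $q=1$ one recovers the group algebra of the orbifold fundamental group $\Gamma$. The answer is as follows (Theorem \ref{main}). Suppose that the coordinates of $q$ generate a torsion free group, and let $\tau$ be a real vector whose integral additive relations are the multiplicative relations of $q$. For instance, $q=v^{\tau}$ with $\tau$ integral and $v$ not a root of unity. Every representation $V$ of $\Gamma$ has a degree $\deg_{\tau}V$ and a discriminant $\Delta_{\tau}(V)$, which are explicit sums of characters of stabilizers times intersection numbers. The degree defines a notion of stability, and all stable $V$ satisfy $\Delta_{\tau}(V)\leq0$. We construct a bijection
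\[
\{\text{irreducible $\He_q$-modules}\}\longleftrightarrow\{\text{$\tau$-stable representations $V$ of $\Gamma$ with $\Delta_{\tau}(V)=0$}\}
\]
which preserves dimensions and the multiplicities of the local monodromies. Moreover, a stable $V$ satisfies $\Delta_{\tau}(V)=0$ exactly when it deforms to a module over the Hecke algebra in the direction $\tau$.

For general $X$ most of the existing theory is formal. The sheaf of Cherednik algebras can be assembled from the formal neighborhoods of the strata \cite{Vit19}, and the Hecke algebra with formal parameters is flat if $\pi_2(X)\otimes\bb Q=0$ \cite{Eti17}; see also \cite{HKTY26}. Thompson \cite{Tho16} proves that every finite-dimensional $\He_q$-module comes from the sheaf of Cherednik algebras, which leaves open which modules there are. To our knowledge that question has been answered only for special orbifolds. For double affine Hecke algebras there is the geometric method of Kazhdan and Lusztig \cite{KL87, Vas05}, which needs an algebraic group. For $X/G=\bb P^1$ the question is the Deligne--Simpson problem; see \cite{CBS06, Shu25, Hen26}. Our theorem can be read as an answer to the Deligne--Simpson problem for reflection divisors in any dimension.

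The closest earlier work is twofold. On curves, Simpson's correspondence \cite{Sim90} exchanges eigenvalues of the monodromy for stability weights, and filtered local systems are used in the Deligne--Simpson problem in \cite{Yam08, Shu25}. For a linear action, Griffeth \cite{Gri26} matches the finite-dimensional irreducible modules of a symplectic reflection algebra with real parameters with stable modules of the undeformed algebra having vanishing Chern classes. Our statement is a global and multiplicative counterpart of his. We borrow the rotation from these sources, and we take all of the analysis from Simpson and Mochizuki \cite{Sim90, Moc09}.

Two difficulties have to be overcome. The first is that reflection hypersurfaces meet, and not in normal crossings. The harmonic theory lives on a blow-up, where it produces filtrations along the exceptional divisors. Neither $\He_q$ nor $\Gamma$ sees these filtrations, so at first they are extra data which would spoil a bijection. We show that they are forced: the second Chern character falls short of $\Delta_{\tau}/2$ by a sum of squares, which vanishes only for the filtration given by the Euler element of the local Cherednik algebra. The second difficulty is that the rotation reaches only positive real parameters. We pass to all torsion free parameters by applying automorphisms of $\bb C$ alternately to monodromy representations and to connections. Playing these two actions against each other is an idea of Simpson \cite{Sim93}; see also \cite{BW20}.

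When $\pi_1(X)$ is finite, the classification becomes a finite list. All finite-dimensional $\He_q$-modules are then semisimple, and $\He_q$ acts on them through a direct factor of $\bb C\Gamma$ singled out by linear equations in $\tau$. We do not treat parameters which generate nontrivial roots of unity, nor non-compact $X$. The bijection is canonical for positive parameters, and in general it depends on a choice of automorphisms of $\bb C$.

\section{Preliminaries}
Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geq1$, $G$ is a finite subgroup of $\Aut(X)$, and $L$ is an ample $G$-linearized line bundle. Modules over groups and over Hecke algebras are finite-dimensional over $\bb C$.

\subsection*{Reflection hypersurfaces}
A \emph{reflection hypersurface} is a component $Y$ of codimension one of the fixed locus of an element of $G$. Its pointwise stabilizer $G_Y$ is cyclic of some order $m_Y$. It is generated by the element $s_Y$ which acts on the normal bundle by $\zeta_Y=e^{2\pi i/m_Y}$. By Cartan's Lemma the stabilizer $G_x$ of a point acts linearly in suitable coordinates, in which the reflection hypersurfaces through $x$ are distinct hyperplanes. Hence each $Y$ is smooth and any two of them meet transversally.

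Let $D=\bigcup Y$ and $U=X\setminus D$, and let $\mathring X\subset U$ be the locus where $G$ acts freely. The \emph{braid group} is $\Pi=\pi_1(\mathring X/G)$. As $U\setminus\mathring X$ has codimension at least two, $\Pi$-modules are the same as $G$-equivariant local systems on $U$. Let $T_Y\in\Pi$ be a small positive loop around the image of $Y$, so that $T_Y^{m_Y}$ is a meridian of $Y$ in $U$. The \emph{orbifold fundamental group} $\Gamma$ is the quotient of $\Pi$ by the relations $T_Y^{m_Y}=1$. It is an extension of $G$ by $\pi_1(X)$, and a $\Gamma$-module $V$ is the same as an equivariant local system $\mc V$ on $X$. The group $G_Y$ acts on $\mc V|_Y$ by flat endomorphisms, and $T_Y$ acts as $s_Y^{-1}$.

\subsection*{Hecke algebra}
Let $I$ be the set of $G$-orbits of pairs $(Y,j)$ with $j\in\bb Z/m_Y$.
\begin{definition}[\cite{Eti17}]
For $q\in(\bb C^{\times})^I$ the Hecke algebra $\He_q$ is the quotient of $\bb C\Pi$ by the relations
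\begin{equation}\label{hecke}
\prod_{j\in\bb Z/m_Y}\big(T_Y-\zeta_Y^jq_{Y,j}\big)=0.
\end{equation}
The type of an $\He_q$-module is the family of numbers $\dim\ker(T_Y-\zeta_Y^jq_{Y,j})$.
\end{definition}
Thus $\He_1=\bb C\Gamma$. We call $q$ \emph{torsion free} if its coordinates generate a torsion free subgroup of $\bb C^{\times}$. In that case the roots of \eqref{hecke} are distinct, so the relation says that $T_Y$ is semisimple with eigenvalues among them. A \emph{weight} of $q$ is a vector $\tau\in\bb R^I$ such that
\[
q^k=1\iff k\cdot\tau=0\qquad\text{for all }k\in\bb Z^I.
\]
Every torsion free $q$ has a weight, because a free abelian group of finite rank embeds in $\bb R$.

\subsection*{Stability}
Let $e_{Y,j}\in\bb CG_Y$ be the primitive idempotent with $s_Y^{-1}e_{Y,j}=\zeta_Y^je_{Y,j}$. For $c\in\bb C^I$ put
\[
a_Y(c)=m_Y\sum_jc_{Y,j}e_{Y,j}\in\bb CG_Y.
\]
Fix $\tau\in\bb R^I$ and write $a_Y=a_Y(\tau)$. For a $\Gamma$-module $V$ the element $a_Y$ gives a section of $\End\mc V$ over $Y$. With the Gysin maps $i_{Y*}$ we define the \emph{obstruction class}, the \emph{degree} and the \emph{discriminant} by
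\begin{align}
o_{\tau}(V)&=\sum_Yi_{Y*}(a_Y)\in H^2(X,\End\mc V),\nonumber\\
\deg_{\tau}V&=\tr\big(o_{\tau}(V)\big)\cdot L^{n-1}=\sum_Y\tr(a_Y)\,Y\cdot L^{n-1},\nonumber\\
\Delta_{\tau}(V)&=\tr\big(o_{\tau}(V)\cup o_{\tau}(V)\big)\cdot L^{n-2}\nonumber\\
&=\sum_Y\tr(a_Y^2)\,Y^2\cdot L^{n-2}+\sum_{Y\neq Y'}\sum_{Z}\tr(a_Ya_{Y'}|_Z)\,Z\cdot L^{n-2}.\label{disc}
\end{align}
The last sum is over ordered pairs $(Y,Y')$ and components $Z$ of $Y\cap Y'$. For $n=1$ we set $\Delta_{\tau}=0$. Both $\deg_{\tau}$ and $\Delta_{\tau}$ are additive in short exact sequences.
\begin{definition}
A nonzero $\Gamma$-module $V$ is $\tau$-semistable if $\deg_{\tau}V=0$ and $\deg_{\tau}V'\leq0$ for all submodules $V'$. It is $\tau$-stable if in addition $\deg_{\tau}V'<0$ for $V'\neq0,V$. We write $\mf M_{\tau}$ for the set of isomorphism classes of $\tau$-stable modules with $\Delta_{\tau}(V)=0$.
\end{definition}
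This is stability in the sense of King \cite{Kin94}. In particular, a stable module has only scalar endomorphisms, and a semistable module has a filtration with stable quotients.

\subsection*{Global Cherednik algebra}
For $c\in\bb C^I$ let $\mc H_c$ be the sheaf of algebras on $X/G$ generated, inside the direct image of $\mc D_U\rtimes\bb CG$, by $\OO_X$, $G$ and the Dunkl operators
\[
\xi+\sum_Y\frac{\xi(f_Y)}{f_Y}\,a_Y(c),
\]
where $\xi$ is a local vector field and $f_Y$ is a local equation of $Y$. If all $c_{Y,0}$ vanish, this is the sheaf $\mc H_{1,c,X,G}$ of \cite{Eti17, Vit19} up to a linear change of parameters. In general it is the modified sheaf of \cite{Eti17}, which is isomorphic to an unmodified one on the formal neighborhood of each point. An $\OO$-coherent $\mc H_c$-module $\mc M$ restricts to an equivariant flat bundle on $U$. Its monodromy $\KZ(\mc M)$ is a module over $\He_q$ for $q=\ee(c)$, where $\ee(c)=\exp(2\pi ic)$ coordinatewise \cite[Section 3]{Eti17}. Every $\He_q$-module arises in this way \cite[Theorem 1.1]{Tho16}.

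\section{Filtered local systems on the blow-up of $X$}
\label{blowup}
We use the language of filtered local systems, which is recalled in Appendix \ref{appendix}.

\subsection{Reduction to surfaces}
\begin{lemma}\label{surface}
There is a polarized smooth connected projective surface $S$ with a faithful action of $G$ which has the same group $\Pi$, elements $T_Y$ and integers $m_Y$ as $X$, and the same functions $\deg_{\tau}$ and $\Delta_{\tau}$ up to a positive factor.
\end{lemma}
\begin{proof}
For $n=1$ take $X\times\bb P^1$ with $G$ acting trivially on $\bb P^1$. Let $n\geq3$. Some power $L^k$ is the pull-back of $\OO(1)$ under a finite map $f:X\to X/G\subset\bb P^N$. Let $S$ be the preimage of a general linear subspace of codimension $n-2$. By Bertini's theorems $S$ is a smooth connected $G$-stable surface, it is transversal to the fixed loci of all subgroups of $G$, and each $Y\cap S$ is an irreducible curve. Hence the action on $S$ is faithful, and its reflection curves are the $Y\cap S$, with stabilizers $G_Y$. The Lefschetz theorem for quasi-finite maps from smooth varieties to $\bb P^N$ \cite[Part II, 1.2]{GM88} gives $\pi_1(U\cap S)\cong\pi_1(U)$. So the braid groups agree, compatibly with the $T_Y$. Both numerical functions are multiplied by $k^{n-2}$.
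\end{proof}
Until Proposition \ref{obstruction} we therefore assume in all constructions and proofs that $n=2$.

\subsection{Characteristic numbers}
Let $\pi:\tilde X\to X$ be the blow-up of all singular points $p$ of $D$, with exceptional curves $E_p$. The strict transforms $\tilde Y$ are pairwise disjoint. Together with the $E_p$ they form a simple normal crossing divisor whose complement is $U$. For large $k$ the class
\[
H_k=k\,\pi^*L-\sum_pE_p
\]
is ample and $G$-invariant. Put
\[
a_p=\sum_{Y\ni p}a_Y\in\bb CG_p.
\]
Up to sign and a constant, this is the group part of the Euler element of the rational Cherednik algebra of $G_p$. It is central and self-adjoint, so it acts on every $G_p$-module semisimply with real eigenvalues.

We say that a semisimple operator with real eigenvalues \emph{splits} a filtration $F$ if $F^b$ is the sum of its eigenspaces for the eigenvalues $\geq b$.
\begin{definition}
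A $\tau$-filtration on a $\Gamma$-module $V$ is a $G$-invariant structure of a filtered local system on $\mc V|_U$ whose filtration along each $\tilde Y$ is split by $a_Y$. It is standard if its filtration along each $E_p$ is split by $a_p$.
\end{definition}
The local system $\pi^*\mc V$ is constant near $E_p$. So along $E_p$ a $\tau$-filtration is an arbitrary $G_p$-stable filtration of the stalk $\mc V_p$. By Maschke's theorem it is split by an operator $b_p$ which commutes with $G_p$, hence with $a_p$ and with all $a_Y$ for $Y\ni p$. A $\tau$-filtration induces a $\tau$-filtration on every submodule, and the standard one induces the standard one.
\begin{lemma}\label{chern}
For every $\tau$-filtration on $V$ we have
\begin{align}
c_1&=\pi^*\Big(\sum_Y\tr(a_Y)\,Y\Big)+\sum_p\tr(b_p-a_p)\,E_p,\label{c1}\\
2\ch_2&=\Delta_{\tau}(V)-\sum_p\tr\big((b_p-a_p)^2\big).\label{c2}
\end{align}
In particular $\deg_{H_k}-k\deg_{\tau}V$ is independent of $k$, and it is zero for the standard filtration. Moreover $2\ch_2\leq\Delta_{\tau}(V)$, with equality if and only if the filtration is standard.
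\end{lemma}
\begin{proof}
By definition $c_1=\sum\tr(a_Y)\tilde Y+\sum\tr(b_p)E_p$. Substituting $\tilde Y=\pi^*Y-\sum_{p\in Y}E_p$ gives \eqref{c1}. We have $\tilde Y^2=Y^2-\#\{p\in Y\}$, $E_p^2=-1$, and $\tilde Y\cdot E_p=1$ for $p\in Y$. Since $a_Y$ and $b_p$ commute, Formula \eqref{ch2def} becomes
\[
2\ch_2=\sum_Y\tr(a_Y^2)\,Y^2+\sum_p\Big(-\sum_{Y\ni p}\tr(a_Y^2)+2\tr(a_pb_p)-\tr(b_p^2)\Big).
\]
On the other hand, \eqref{disc} reads
\[
\Delta_{\tau}(V)=\sum_Y\tr(a_Y^2)\,Y^2+\sum_p\Big(\tr(a_p^2)-\sum_{Y\ni p}\tr(a_Y^2)\Big).
\]
The difference of the two lines is \eqref{c2}. Finally, $b_p-a_p$ is semisimple with real eigenvalues, so the trace of its square is positive unless $b_p=a_p$.
\end{proof}

\subsection{The Bogomolov inequality}
\begin{proposition}\label{polystable}
If $V$ is $\tau$-stable, then $\mc V|_U$ with the standard filtration is $H_k$-polystable.
\end{proposition}
\begin{proof}
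The $G$-stable local subsystems are the submodules $V'$, and their degree is $k\deg_{\tau}V'$ by Lemma \ref{chern}. Now consider all local subsystems, whether $G$-stable or not. Their degrees take finitely many values. By \eqref{supermod} the sum of all subsystems of maximal degree has maximal degree. That sum is $G$-stable, so the maximal degree is zero. By \eqref{supermod} again, the sum of all minimal nonzero subsystems of degree zero has degree zero. It is nonzero and $G$-stable, hence equal to $\mc V$. The claim follows from Lemma \ref{lattice}.
\end{proof}
\begin{theorem}\label{bogomolov}
Every $\tau$-semistable $\Gamma$-module satisfies $\Delta_{\tau}(V)\leq0$.
\end{theorem}
\begin{proof}
By additivity we may assume that $V$ is stable. By Proposition \ref{polystable} its standard filtration is a direct sum of stable filtered local systems $\mc A_{\alpha}$ of degree zero. Lemma \ref{chern} and Theorem \ref{mochizuki}\,i) give
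\begin{equation}\label{sumch}
\Delta_{\tau}(V)=2\sum_{\alpha}\ch_2(\mc A_{\alpha}),\qquad\ch_2(\mc A_{\alpha})\leq0,
\end{equation}
which proves the inequality.
\end{proof}

\section{Rotation of harmonic bundles}
In this section we treat positive parameters. We first construct the two maps of the correspondence and then interpret the equation $\Delta_{\tau}=0$.

\subsection{The correspondence for positive parameters}
Let $V\in\mf M_{\tau}$. All terms in \eqref{sumch} vanish. So by Corollary \ref{equivariant} the standard filtration on $V$ comes from an equivariant tame harmonic bundle $\bb E(V)$ on $U$, which is unique up to isomorphism. For $\lambda\in\bb C^{\times}$ let $V^{\lambda}$ be the $\Pi$-module given by the monodromy of its connection $\nabla^{\lambda}$. It depends holomorphically on $\lambda$, and $V^1=V$. Put
\[
s(\lambda)=\pi i(\lambda^{-1}-\lambda).
\]
\begin{proposition}\label{forward}
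For every $\lambda$ the module $V^{\lambda}$ satisfies \eqref{hecke} with $q=\exp(s(\lambda)\tau)$. The module $V^i$ is an irreducible $\He_{\exp(2\pi\tau)}$-module of the same dimension and type as $V$, and the filtrations defined by the rotated bundle $R_i\bb E(V)$ are trivial.
\end{proposition}
\begin{proof}
Take a $G_Y$-stable disc with coordinate $z$, transversal to $Y$ at a general point. The harmonic bundle descends to the punctured disc with coordinate $w=z^{m_Y}$. There its monodromy is $T_Y$, and the $\zeta_Y^j$-eigenspace has weight $\tau_{Y,j}$. In the terminology of Theorem \ref{table}, all Jordan blocks have size one and carry the labels $(\zeta_Y^j,\tau_{Y,j})$.

Let $|\lambda|=1$. After rotation the labels are $(\zeta_Y^j,\lambda\tau_{Y,j})$. So $T_Y$ acts on $V^{\lambda}$ with the eigenvalues
\[
\zeta_Y^j\exp(2\pi\tau_{Y,j}\operatorname{Im}\lambda)=\zeta_Y^j\exp\big(s(\lambda)\tau_{Y,j}\big)
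\]
and with unchanged multiplicities. These eigenvalues are distinct, and each of them occurs in a single graded piece, on which $T_Y$ is semisimple. Hence $T_Y$ is semisimple and \eqref{hecke} holds. By holomorphy it holds for all $\lambda\in\bb C^{\times}$.

The monodromy of $V$ around every $\tilde Y$ and every $E_p$ is trivial. So along these curves the second entries of all labels are real, and after rotation by $i$ they are imaginary. This means that all weights of $R_i\bb E(V)$ vanish. A polystable filtered local system with trivial filtrations is semisimple. Thus $V^i$ is semisimple over $\pi_1(U)$, and therefore over $\Pi$. Rotation does not change morphisms, so Corollary \ref{equivariant} gives $\End_{\Pi}(V^i)=\End_{\Gamma}(V)=\bb C$. Hence $V^i$ is irreducible.
\end{proof}

Conversely, let $M$ be an irreducible $\He_{\exp(2\pi\tau)}$-module. By Clifford's theorem it is semisimple over $\pi_1(U)$. With the trivial filtrations it is polystable and has vanishing characteristic numbers. So it comes from an equivariant tame harmonic bundle $\bb F(M)$, again unique up to isomorphism.
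\begin{proposition}\label{backward}
We have $R_{-i}\bb F(M)\cong\bb E(V)$ for some $V\in\mf M_{\tau}$.
\end{proposition}
\begin{proof}
Let $V$ be the monodromy of $R_{-i}\bb F(M)$. On the disc with coordinate $w$ the Jordan blocks of $\bb F(M)$ have size one and labels $(\zeta_Y^j,i\tau_{Y,j})$. Those of $R_{-i}\bb F(M)$ therefore have labels $(\zeta_Y^j,\tau_{Y,j})$. As above, $T_Y$ is semisimple on $V$, and its $\zeta_Y^j$-eigenspace has the single weight $\tau_{Y,j}$. Hence $T_Y^{m_Y}=1$, so $V$ is a $\Gamma$-module, and the metric defines a $\tau$-filtration on it. By Theorem \ref{mochizuki}\,ii) this filtration has $\ch_2=0$ and is $H_k$-polystable for every large $k$.

We divide $\deg_{H_k}$ by $k$ and let $k$ tend to infinity. By Lemma \ref{chern} we obtain $\deg_{\tau}V=0$, and $\deg_{\tau}V'\leq0$ for all submodules $V'$. So $V$ is $\tau$-semistable. Now Lemma \ref{chern} and Theorem \ref{bogomolov} give
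\[
0=2\ch_2\leq\Delta_{\tau}(V)\leq0.
\]
Consequently $\Delta_{\tau}(V)=0$, and the filtration is the standard one.

It remains to show that $V$ is stable. A submodule $V'$ with $\deg_{\tau}V'=0$ now has $H_k$-degree zero. By Lemma \ref{lattice} there is a filtered projector onto it, and averaging over $G$ makes the projector equivariant. By Corollary \ref{equivariant} the equivariant filtered endomorphisms of $V$ form the algebra $\End_{\Pi}(M)=\bb C$. Hence $V'=0$ or $V'=V$.
\end{proof}
\begin{theorem}\label{positive}
For every $\tau\in\bb R^I$ the map $V\mapsto V^i$ is a bijection from $\mf M_{\tau}$ to the set of isomorphism classes of irreducible $\He_{\exp(2\pi\tau)}$-modules. It preserves dimension and type.
\end{theorem}
\begin{proof}
Proposition \ref{forward} shows that $R_i\bb E(V)\cong\bb F(V^i)$. Since $R_i$ and $R_{-i}$ are mutually inverse, the construction of Proposition \ref{backward} is inverse to $V\mapsto V^i$.
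\end{proof}

\subsection{Deformation of stable modules}
From now on $n$ is arbitrary again.
\begin{proposition}\label{obstruction}
For a $\tau$-stable $\Gamma$-module $V$ the following are equivalent.
\begin{enumerate}
\item[i)] $\Delta_{\tau}(V)=0$.
\item[ii)] There is a holomorphic family of $\He_{\exp(s\tau)}$-modules $V_s$, defined for small $s\in\bb C$, with $V_0=V$.
\item[iii)] $o_{\tau}(V)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $s(\lambda)$ is a local coordinate at $\lambda=1$. So i) implies ii) by Lemma \ref{surface} and Proposition \ref{forward}. It is clear that iii) implies i).

Assume ii) and let $\rho_s$ be the action on $V_s$. The cocycle $\gamma\mapsto\dot\rho_0(\gamma)\rho_0(\gamma)^{-1}$ defines a class in $H^1(U,\End\mc V)$. If $P_j(s)$ are the spectral projectors of $\rho_s(T_Y)$, then
\[
\rho_s(T_Y^{m_Y})=\sum_j\exp(s\,m_Y\tau_{Y,j})P_j(s).
\]
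Since $\sum_jP_j(s)=1$, the value of the cocycle on the meridian $T_Y^{m_Y}$ is $a_Y$. Consider the exact sequence
\[
H^1(U,\End\mc V)\longrightarrow H^2_D(X,\End\mc V)=\bigoplus_YH^0(Y,\End\mc V)\longrightarrow H^2(X,\End\mc V).
\]
Up to sign the first map is evaluation on meridians, and the second is $\sum i_{Y*}$. Hence $o_{\tau}(V)=0$.
\end{proof}

\section{Galois conjugation of parameters}
The Zariski closure $\bb S$ of the group generated by a point $q\in(\bb C^{\times})^I$ is defined by the multiplicative relations of $q$. It is a torus exactly when $q$ is torsion free. We then call $q$ a \emph{generator} of $\bb S$. A point of a torus $\bb S$ is a generator if and only if no nontrivial character of $\bb S$ maps it to a root of unity.

We write $q\sim q'$ if the categories of modules over $\He_q$ and $\He_{q'}$ are related by an equivalence which is semilinear for some automorphism of $\bb C$ and preserves dimension and type.

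In studying this relation we may assume that $X$ and the action are defined over $\Qb$. Indeed, they spread out to a smooth projective family over a smooth irreducible $\Qb$-variety. By the equivariant Ehresmann theorem this family is differentiably locally trivial together with the action. So $\Pi$, $T_Y$ and $m_Y$ are the same for all fibers, and we may pass to a fiber over a $\Qb$-point.
\begin{lemma}\label{moves}
Let $\bb S\subset(\bb C^{\times})^I$ be a subtorus with Lie algebra $\mf s$, and let $q=\ee(c)$ with $c\in\mf s$ be a generator. For every $\sigma\in\Aut(\bb C/\Qb)$ the points $\sigma(q)$ and $\ee(\sigma c)$ are generators of $\bb S$, and
\[
\sigma(q)\sim q\sim\ee(\sigma c).
\]
\end{lemma}
\begin{proof}
The point $\ee(c)$ is a generator if and only if no nonzero rational linear form on $\mf s$ takes a rational value at $c$. This and the criterion above give the first claim. Applying $\sigma$ to the matrix entries of representations shows that $q\sim\sigma(q)$.

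By \cite{Del70}, $\Pi$-modules are equivalent to algebraic flat bundles with regular singularities on $\mathring X/G$. This variety is defined over $\Qb$, so base change by $\sigma$ is a semilinear autoequivalence of the category of such bundles. To follow the local monodromy, choose a curve over $\Qb$ transversal to the image of $Y$ at a general point, with local parameter $w$. Over $\bb C((w))$ a regular connection has the form $d-A\,dw/w$ with a constant matrix $A$, and $T_Y$ is conjugate to $\exp(2\pi iA)$. The monodromy satisfies \eqref{hecke} and has type $(d_{Y,j})$ if and only if $A$ can be chosen diagonal, with the entry $j/m_Y+c_{Y,j}$ repeated $d_{Y,j}$ times. Base change replaces $A$ by $\sigma(A)$. Hence $q\sim\ee(\sigma c)$.
\end{proof}
We need two results from transcendence theory. By the theorem of Ax \cite{Ax71}, the Zariski closure of $\ee(Z)$ is a translate of a subtorus for every irreducible algebraic subvariety $Z\subset\mf s$. By the Gelfond--Schneider theorem, a number $\beta$ is rational if both $\beta$ and $e^{2\pi i\beta}$ are algebraic.
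\begin{theorem}\label{galois}
Any two generators $q,q'$ of the same subtorus $\bb S$ satisfy $q\sim q'$.
\end{theorem}
\begin{proof}
Call a complex point of an irreducible $\Qb$-variety \emph{generic} if it lies on no proper $\Qb$-subvariety. Any two generic points are conjugate under $\Aut(\bb C/\Qb)$. So it suffices to lead every generator to a generic point of $\bb S$ by the two moves of Lemma \ref{moves}.

We use the following remark. Let $\phi$ be a holomorphic map from a connected complex manifold to a $\Qb$-variety. Then the smallest closed $\Qb$-subvariety containing its image is irreducible, and $\phi(b)$ is generic in it for all $b$ outside a countable union of proper analytic subsets.

Among the points which can be reached from the given generator, choose $q$ such that its Zariski closure $Z'$ over $\Qb$ has maximal dimension. Lift a small ball around $q$ in the smooth locus of $Z'$ to a submanifold $B\subset\mf s$. Let $Z$ be the smallest closed $\Qb$-subvariety containing $B$, and let $Z''$ be the smallest one containing $\ee(Z)$. Both are irreducible, and $Z''\supset Z'$. By the remark there is a point $c_1\in B$ which is generic in $Z$ and for which $\ee(c_1)$ is generic in $Z'$. There is also a point $c_2$ which is generic in $Z$ and for which $\ee(c_2)$ is generic in $Z''$. The first move leads from $q$ to $\ee(c_1)$, and the second from $\ee(c_1)$ to $\ee(c_2)$. By maximality $Z''=Z'$.

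Thus $\ee(Z)$ lies in $Z'$ and contains an open subset of it. By the theorem of Ax, $Z'$ is a translate of a subtorus. Suppose that $Z'\neq\bb S$. Then a nontrivial character $\chi$ of $\bb S$ is constant on $Z'$, and its differential takes a constant value $\beta$ on $Z$. Both $Z$ and $Z'$ have $\Qb$-points, so $\beta$ and $\chi(q)=e^{2\pi i\beta}$ are algebraic. Hence $\beta$ is rational and $\chi(q)$ is a root of unity. This is impossible for a generator. Therefore $Z'=\bb S$, which means that $q$ is generic in $\bb S$.
\end{proof}

\section{Classification of irreducible modules}
\subsection{Modules over the Hecke algebra}
We can now prove the main result of the paper.
\begin{theorem}\label{main}
Let $X$ be a smooth connected complex projective variety and let $G\subset\Aut(X)$ be a finite group. Let $q$ be a torsion free parameter and let $\tau$ be any weight of $q$. Then there is a bijection, preserving dimension and type, between the isomorphism classes of
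\begin{enumerate}
\item[i)] finite-dimensional irreducible $\He_q$-modules, and
\item[ii)] $\tau$-stable representations $V$ of the orbifold fundamental group which attain equality in the inequality $\Delta_{\tau}(V)\leq0$.
\end{enumerate}
In ii), equality is equivalent to the vanishing of $o_{\tau}(V)\in H^2(X,\End\mc V)$.
\end{theorem}
\begin{proof}
The points $q$ and $\exp(2\pi\tau)$ have the same multiplicative relations, so they generate the same torus. By Theorem \ref{galois} we have $q\sim\exp(2\pi\tau)$. Now apply Theorem \ref{positive}, Theorem \ref{bogomolov} and Proposition \ref{obstruction}.
\end{proof}

\subsection{Modules over the sheaf of Cherednik algebras}
We call $c\in\bb C^I$ \emph{non-resonant} if the $\bb Q$-span of its coordinates does not contain $1$. Then $\ee(c)$ is torsion free, and its weights are the real vectors with the same rational linear relations as $c$.
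\begin{theorem}
Let $c$ be non-resonant and let $\tau$ be a weight of $\ee(c)$. Then every $\OO$-coherent $\mc H_c$-module is locally free over $\OO_X$, and $\KZ$ is an equivalence from these modules to $\He_{\ee(c)}$-modules. The simple $\OO$-coherent $\mc H_c$-modules of rank $r$ are therefore in bijection with the elements of $\mf M_{\tau}$ of dimension $r$.
\end{theorem}
\begin{proof}
By \cite[Section 2]{Eti17} the completion of an $\OO$-coherent module at $x\in X$ is the completion of an object of category $\OO$ for the rational Cherednik algebra of $(T_xX,G_x)$. Up to a common constant, the Euler element acts on the lowest weight space $E$ of a standard module by the scalar $-\sum_{Y\ni x}a_Y(c)|_E$. Taking traces shows that this scalar is a rational combination of the $c_{Y,j}$. So no two of these scalars differ by a nonzero integer. It follows that every object of category $\OO$ is a direct sum of standard modules, see \cite[Section 2]{GGOR03}. This proves local freeness, and hence that $\KZ$ is faithful.

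The connection of such a module has logarithmic poles along $D$, so it is regular. By \cite{Del70} a morphism $\KZ(\mc M)\to\KZ(\mc M')$ comes from an algebraic morphism $\phi:\mc M|_U\to\mc M'|_U$. The sections of $\mc M\oplus\mc M'$ which lie in the graph of $\phi$ over $U$ form a coherent submodule $\mc N$. The kernel and cokernel of $\mc N\to\mc M$ are $\OO$-coherent modules supported on $D$, so they vanish. Thus $\phi$ extends to $X$ and $\KZ$ is full. It is essentially surjective by \cite{Tho16}. The last claim is Theorem \ref{main}.
\end{proof}

\subsection{Special orbifolds}
The next result applies, for example, to all finite group actions on Fano manifolds and on projective K3 surfaces. Only $\Gamma$ is assumed to be finite; the braid group may be infinite.
\begin{theorem}
Suppose that $\pi_1(X)$ is finite, and let $q$ be torsion free with weight $\tau$. Let $V_1,\dots,V_r$ be the irreducible representations of the finite group $\Gamma$ with $o_{\tau}(V_a)=0$. Then every finite-dimensional $\He_q$-module is semisimple, and the quotient of $\He_q$ by the common annihilator of these modules is isomorphic to $\prod_{a=1}^r\End(V_a)$.
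\end{theorem}
\begin{proof}
Since $\bb C\Gamma$ is semisimple, the stable modules are the irreducible modules of degree zero. By Theorem \ref{main} the algebra $\He_q$ has exactly $r$ irreducible modules, of dimensions $\dim V_a$. By Theorem \ref{galois} it suffices to prove semisimplicity for $q=\exp(s\tau)$ with $s>0$ small.

Let $V_{a,s}$ be the families from Proposition \ref{obstruction}. For small $s$ they are irreducible and pairwise non-isomorphic, so they exhaust the irreducible modules. Write $\Ext^1(V_{a,s},V_{b,s})=Z^1_s/B^1_s$. Here $Z^1_s$ consists of the possible off-diagonal blocks of a finite set of generators of $\Pi$ in an extension of Hecke modules. It is defined by linear equations whose coefficients are holomorphic in $s$. The space $B^1_s$ is the image of a linear map which is holomorphic in $s$. For small $s$ we obtain
\[
\dim Z^1_s\leq\dim Z^1_0=\dim B^1_0\leq\dim B^1_s,
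\]
where the equality holds because $\He_1=\bb C\Gamma$ is semisimple. So all extensions split.
\end{proof}
\begin{remark}
Let $X=\bb C^n/\Lambda$ be an abelian variety and let $G$ fix the origin. This is the case of the double affine Hecke algebras and their complex crystallographic analogues. Then $\Gamma=\Lambda\rtimes G$, and Theorem \ref{main} labels the irreducible modules by stable equivariant sheaves of finite length on the torus $\Hom(\Lambda,\bb C^{\times})$. Suppose that $\prod_jq_{Y,j}=1$ for all $Y$ and that every stalk $\mc V_x$ is free over $\bb CG_x$. Then $\tr(a_Y)=0$ and $\tr(a_Ya_{Y'})=0$ for $Y\neq Y'$, while $Y^2=0$. So $\deg_{\tau}$ and $\Delta_{\tau}$ vanish, and every stable sheaf of this kind gives an irreducible module. The free orbits give a family of modules of dimension $|G|$ depending on $2n$ parameters; compare \cite{EM08}.
\end{remark}
\begin{remark}
Formal flatness does not produce finite-dimensional modules. Let $X=C^n$ for a curve $C$ of genus $g\geq2$, and let $G=S_n$ with $n\geq2$. Then $\pi_2(X)=0$, and there are two parameters $q_0,q_1$. Let $Y\cong C^{n-1}$ be a diagonal and $d_j=\rk e_{Y,j}$. The class $\tr(e_{Y,j}\,o_{\tau}(V)|_Y)$ equals $2\tau_jd_j(2-2g)$ times the pull-back of the class of a point from one factor, plus a combination of the diagonals of $Y$. These classes are linearly independent, so $o_{\tau}(V)=0$ forces $\tau_jd_j=0$. Hence $\He_q$ has no nonzero finite-dimensional module if $q$ is torsion free and $q_0\neq1\neq q_1$.
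\end{remark}

\appendix
\section{Tame harmonic bundles}
\label{appendix}
This appendix states the theorems of Simpson and Mochizuki in the form in which we use them. Let $S$ be a smooth projective surface, $B=\bigcup B_i$ a simple normal crossing divisor and $H$ an ample class.

\subsection*{Filtered local systems}
A \emph{filtered local system} is a local system $\mc L$ on $S\setminus B$ with, for every $i$, a finite decreasing left continuous filtration $(F_i^b)_{b\in\bb R}$ by local subsystems near $B_i$. The jumps are called \emph{weights}, and a filtration is \emph{trivial} if zero is its only weight. Following \cite[Section 6]{Moc09}, where the weights have the opposite sign, one sets
\begin{align}
c_1(\mc L)&=\sum_{i,b}b\,\rk(\gr_i^b\mc L)\,B_i,\qquad\deg_H\mc L=c_1(\mc L)\cdot H,\nonumber\\
2\ch_2(\mc L)&=\sum_{i,b}b^2\rk(\gr_i^b\mc L)\,B_i^2+\sum_{i\neq j}\ \sum_{x\in B_i\cap B_j}\ \sum_{b,b'}bb'\rk_x(\gr_i^b\gr_j^{b'}\mc L).\label{ch2def}
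\end{align}
Subsystems carry the induced filtrations. We need stability only in degree zero. So we call $\mc L$ \emph{stable} if $\deg_H\mc L=0$ and all proper nonzero subsystems have negative degree, and \emph{polystable} if it is a filtered direct sum of stable ones. A nonzero filtered map between stable objects is an isomorphism.

For $b_0$ below all weights we have $\sum_bb\rk\gr^b=b_0\rk+\int_{b_0}^{\infty}\rk F^b\,db$. As $B_i\cdot H>0$, it follows that any two subsystems satisfy
\begin{equation}\label{supermod}
\deg_H(\mc A+\mc A')+\deg_H(\mc A\cap\mc A')\geq\deg_H\mc A+\deg_H\mc A'.
\end{equation}
If $\mc A\cap\mc A'=0$, equality holds exactly when the sum is direct as a filtered object.
\begin{lemma}\label{lattice}
Suppose that all subsystems of $\mc L$ have degree $\leq0$ and that $\mc L$ is a sum of minimal nonzero subsystems of degree zero. Then $\mc L$ is polystable, and every subsystem of degree zero is a filtered direct summand. The hypotheses hold for every polystable $\mc L$.
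\end{lemma}
\begin{proof}
By \eqref{supermod} the subsystems of degree zero are closed under sums and intersections, and the minimal nonzero ones are stable. If $\mc A\neq\mc L$ has degree zero, then some minimal $\mc A'$ is not contained in $\mc A$. Hence $\mc A\cap\mc A'=0$, and $\mc A\oplus\mc A'$ is a filtered direct sum of degree zero. Iterating gives a polystable complement to $\mc A$. For the last claim, project a subsystem successively to the stable summands; the degree of a quotient is at most that of its image.
\end{proof}

\subsection*{Harmonic metrics}
A Hermitian metric $h$ on a flat bundle $(E,\nabla)$ gives a decomposition $\nabla=\nabla^h+\theta+\theta^*$, where $\nabla^h$ is unitary and $\theta$ has type $(1,0)$. The triple $\bb E=(E,\nabla,h)$ is a \emph{harmonic bundle} if
\[
\nabla^{\lambda}=\nabla^h+\lambda^{-1}\theta+\lambda\theta^*
\]
is flat for all $\lambda\in\bb C^{\times}$. It is \emph{tame} if the eigenvalues of $\theta$ have at most logarithmic poles along the boundary. Morphisms are bundle maps which commute with $\nabla^h$, $\theta$ and $\theta^*$. For $|\lambda|=1$ the \emph{rotation} $R_{\lambda}\bb E=(E,\nabla^{\lambda},h)$ is again a tame harmonic bundle. Rotation does not change morphisms, and $R_{\lambda}R_{\mu}=R_{\lambda\mu}$.

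On a punctured disc with coordinate $w$, the \emph{growth filtration} $F^b$ consists of the multivalued flat sections $v$ with $|v|_h=O(|w|^{b-\epsilon})$ along rays, for all $\epsilon>0$.
\begin{theorem}[Mochizuki {\cite[Theorem 1.1 and Section 6]{Moc09}}; see also \cite{Moc07}]\label{mochizuki}\leavevmode
\begin{enumerate}
\item[i)] Every stable filtered local system satisfies $\ch_2\leq0$.
\item[ii)] The growth filtrations of a tame harmonic bundle on $S\setminus B$, taken on discs transversal to the $B_i$, define a filtered local system. It is polystable for every ample $H$ and has $\ch_2=0$.
\item[iii)] Let $\mc A_{\alpha}$ be pairwise non-isomorphic stable filtered local systems with $\ch_2=0$. Each of them comes from a tame harmonic metric $h_{\alpha}$. The tame harmonic metrics which give rise to $\bigoplus\mc A_{\alpha}\otimes\bb C^{n_{\alpha}}$ are exactly the metrics $\bigoplus h_{\alpha}\otimes k_{\alpha}$, where $k_{\alpha}$ is a positive Hermitian form on $\bb C^{n_{\alpha}}$.
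\end{enumerate}
\end{theorem}
Part i) is the Bogomolov--Gieseker inequality $\ch_2\leq c_1^2/(2\rk)$ combined with the Hodge index theorem.
\begin{corollary}\label{equivariant}
Let a finite group $G$ act on $(S,B)$ and fix $H$. Passing to growth filtrations is an equivalence from $G$-equivariant tame harmonic bundles to $G$-equivariant filtered local systems which are polystable and have $\ch_2=0$.
\end{corollary}
\begin{proof}
By i), all stable summands of such a filtered local system have $\ch_2=0$, so iii) applies. Its filtered endomorphisms form the algebra $\prod\End(\bb C^{n_{\alpha}})$. By the shape of the metric they commute with $\nabla^h$, $\theta$ and $\theta^*$. Conversely, an endomorphism which commutes with these three operators is flat and has constant norm, so it is filtered. Applying this to direct sums shows that the functor is fully faithful. The metrics in iii) form a $G$-stable convex cone, and averaging gives an invariant one.
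\end{proof}

\subsection*{Simpson's table}
For a tame harmonic bundle on a punctured disc the monodromy preserves the growth filtration. Consider a Jordan block of the monodromy on $\gr^b$ with eigenvalue $ue^{2\pi r}$, where $|u|=1$ and $r\in\bb R$. We give it the \emph{label} $(u,b+ir)$.
\begin{theorem}[Simpson \cite{Sim90}]\label{table}
For $|\lambda|=1$ the Jordan blocks of $R_{\lambda}\bb E$ correspond to those of $\bb E$. The sizes are the same, and a label $(u,y)$ is replaced by $(u,\lambda y)$.
\end{theorem}
Indeed, the table in the introduction of \cite{Sim90} matches these blocks with the Jordan blocks of the residue of $\theta$ on the graded pieces of the parabolic Higgs bundle. In our conventions the parabolic weight determines $u$, and an eigenvalue $\alpha$ of the residue gives $y=-2\bar\alpha$. Rotation keeps the parabolic bundle and replaces $\alpha$ by $\lambda^{-1}\alpha$.

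\end{document}
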